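\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lang}{\mathsf{Lang}}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\pom}{\mathsf{pom}}
\DeclareMathOperator{\code}{\mathsf{code}}
\DeclareMathOperator{\pref}{\mathsf{pref}}
\newcommand{\Clk}{\mathsf{Clk}}
\newcommand{\Short}{\mathsf{Short}}
\newcommand{\wand}{\multimap}
\newcommand{\subsu}{\sqsubseteq}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\mathord{\triangleright}}
\newcommand{\rmk}{\mathord{\triangleleft}}

\title{A Kleene Theorem for Higher-Dimensional Automata without Interfaces}
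\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Kleene theorem for higher-dimensional automata in the operations of concurrent Kleene algebra. The languages of interval pomsets that these automata recognise are exactly those generated from single letters by union, serial and parallel composition, iteration, and the residual of parallel composition. No interfaces, synchronisation, renaming or auxiliary letters are needed. One residual suffices: every such language consists of the behaviours that meet a series-rational specification whenever they run alongside a clock. The resulting expressions have star height two and, in fixed dimension, polynomial size. We also show that the residual is indispensable. Whether a given automaton has an expression without it is decidable up to dimension two and undecidable from dimension three.
\end{abstract}

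\maketitle

\section{Introduction}

Higher-dimensional automata (HDAs), due to Pratt and van Glabbeek \cite{Pratt,vG}, extend finite automata by cells in which several events are active at once. They contain safe Petri nets and many other models of concurrency. Their executions are interval pomsets \cite{FJSZ21}, and Fahrenberg, Johansen, Struth and Ziemia\'nski have proved a Kleene theorem for the resulting languages \cite{FJSZ24}. Its expressions rely on \emph{interfaces}: an event may start in one subexpression and terminate in another, and a gluing composition joins the pieces. Interfaces do most of the work in that theorem. Parallel composition is needed only at the leaves of an expression \cite[Section~7]{FJSZ24}, which then amounts to an ordinary regular expression over the steps of the automaton.

Concurrent Kleene algebra \cite{HMSW} describes behaviour in a different way. Its expressions are fork-join programs, built from whole events by choice, serial composition, parallel composition and iteration. They generate series-parallel pomsets, a class incomparable with the interval pomsets, and the two theories have had separate automata and separate Kleene theorems. This leaves two basic questions. Can the languages of HDAs be described algebraically from whole events? And can one tell which HDAs behave like fork-join programs?

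We answer both. The missing operation is one that the order structure of concurrent Kleene algebra already provides, namely the \emph{residual} of parallel composition. The residual $M\wand K$ is the largest language $L$ with $L\parallel M\subseteq K$. It is the weakest requirement on a component which guarantees $K$ in the environment $M$. Our main theorem says that the languages of HDAs are exactly those generated by the fork-join operations and this residual. Moreover, each of them has the form
\[
  (\underbrace{z\parallel\dots\parallel z}_{N})^+\wand K,
\]
where $z$ is any chosen letter and $K$ is a fork-join program. This holds over every non-empty alphabet, even one with a single letter. The expression has star height two and, in fixed dimension, polynomial size. For ordinary regular expressions, neither a bound on star height nor a polynomial translation from automata is possible \cite{Eggan,GH}.

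For the second question, we show that intersection and the residuals of serial composition cannot replace the parallel residual. We then prove that the existence of an equivalent fork-join program is decidable for HDAs of dimension at most two, and undecidable in dimension three. Hence HDAs, and expressions with a single residual, are more succinct than fork-join programs by no computable bound.

Parallel composition is commutative in concurrent Kleene algebra, and its behaviours are complete executions. We therefore disregard the auxiliary event order that \cite{FJSZ24} places on concurrent events, as is also advocated in \cite{Zouari}. We also take start and accept cells to be vertices, as in \cite{vG}.

The article has three parts. Sections~\ref{s:overview} to~\ref{s:hda} give an overview and introduce languages and automata. Section~\ref{s:kleene} states the results and reduces them to five propositions. The remaining sections prove these: Sections~\ref{s:res2reg} to~\ref{s:reg2res} establish the Kleene theorem, and Sections~\ref{s:needed} to~\ref{s:three} treat the elimination of residuals. Related work is discussed in the conclusion.

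\section{Overview}\label{s:overview}

An execution assigns a time interval to each event. We observe only the labels of events and which of them end before which others begin. A fork-join program permits every execution that respects the precedences it prescribes. Its parallel threads do not communicate, so they may drift apart arbitrarily. An HDA has a global state and can prevent this.

\begin{exa}\label{ex:zigzag}
The \emph{zigzag} $Z$ has five events, all labelled $z$, which occupy the intervals $[i,i+1]$ for $1\le i\le 5$. Each event overlaps only its neighbours. Some HDA permits just $Z$ and its more sequential versions. A fork-join program that permits $Z$ has to distribute the five events over independent threads. It then also permits an execution in which one event overlaps three others.
\end{exa}

Now suppose that a behaviour $P$ runs alongside a \emph{clock}, which repeatedly emits a \emph{tick} of $N$ concurrent events. A fork-join program $K$ that permits the joint execution must distribute all these events over its threads. This gives the threads a way to communicate. If one thread takes $N/2+d$ events from a tick and the only other thread takes $N/2-d'$, then $d=d'$. With suitable shares, any fixed number of threads can be made to agree on a symbol at every tick, and hence on a run of an automaton.

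Each event of $P$ is carried as a \emph{passenger} by one of the threads, in parallel with that thread's shares of several consecutive ticks. The automaton learns in this way between which ticks the event starts and terminates. The residual quantifies over all joint executions of $P$ and the clock. When the clock is slow, the automaton sees a more sequential version of $P$, or some event is too short to be measured, and we let $K$ accept the latter case outright. When the clock is fast enough, the automaton sees $P$ itself.

Clock events are not distinguished from those of $P$ by their labels, so a thread could try to misuse them. Large shares force all threads into lock step, and a divisibility condition keeps clock events from becoming passengers.

\section{Pomsets and their languages}\label{s:pomsets}

\subsection*{Pomsets}

We fix a finite non-empty alphabet $\Sigma$. A \emph{pomset} is an isomorphism class of finite $\Sigma$-labelled strict posets. We work with representatives and call their elements \emph{events}. Two distinct incomparable events \emph{overlap}. Words are identified with chains, $\eps$ is the empty pomset, and $a^{[N]}$ is the antichain of $N$ events labelled $a$. The \emph{width} of a pomset is the size of its largest antichain.

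The \emph{parallel composition} $P\parallel Q$ is the disjoint union of $P$ and $Q$. The \emph{serial composition} $PQ$ additionally puts all events of $P$ before all events of $Q$. Pomsets built from $\eps$ and letters by these operations are \emph{series-parallel}, and so are their induced sub-pomsets. We write $P\subsu Q$, and say that $Q$ \emph{subsumes} $P$, if their events can be identified, respecting labels, so that every precedence of $Q$ holds in $P$.

A non-empty pomset is \emph{connected} if its overlap graph is connected, or equivalently if it is not a serial composition of two non-empty pomsets. If $P$ is connected and $P\subsu Q$, then $Q$ is connected. A connected series-parallel pomset with at least two events is a parallel composition of two non-empty pomsets.

A pomset is \emph{interval} if it has a \emph{representation}: an assignment of closed real intervals to events such that $x<y$ if and only if the interval of $x$ lies strictly to the left of that of $y$. All endpoints can be chosen distinct. Interval pomsets satisfy
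\begin{equation}\label{e:22}
  x<x'\ \text{ and }\ y<y'\quad\Longrightarrow\quad x<y'\ \text{ or }\ y<x'.
\end{equation}

\subsection*{Operations on languages}

For a set $S$ of pomsets, $S\down$ is the set of interval pomsets subsumed by some member of $S$. A \emph{language} is a set $L$ with $L=L\down$. Its width is the supremum of the widths of its members. For languages $K$, $L$ and $M$ we define
\begin{gather*}
  LM=\{PQ\mid P\in L,\ Q\in M\}\down,\qquad
  L\parallel M=\{P\parallel Q\mid P\in L,\ Q\in M\}\down,\qquad
  L^+=\bigcup_{n\ge1}L^n,\\
  M\wand K=\{P\text{ interval}\mid \{P\parallel Q\}\down\subseteq K\text{ for all }Q\in M\},
\end{gather*}
and abbreviate $L^*=\{\eps\}\cup L^+$. All of these are languages, and
\[
  L\parallel M\subseteq K\iff L\subseteq M\wand K.
\]
An interval pomset belongs to $L\parallel M$ precisely if its events can be split into two parts that induce a member of $L$ and a member of $M$.

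A language is \emph{series-rational} if it can be generated from $\emptyset$, $\{\eps\}$ and the $\{a\}$, $a\in\Sigma$, by union, serial composition, parallel composition and ${}^+$. It is \emph{residuated} if residuals $M\wand K$ with $M\neq\emptyset$ may be used as well. The side condition is needed because $\emptyset\wand K$ contains all interval pomsets and so has infinite width. In expressions, serial composition binds more tightly than $\parallel$, and a finite set stands for the union of its members.

An expression $E$ without residuals denotes a language $\Lang(E)$. It also denotes a set $\Sp(E)$ of series-parallel pomsets, obtained by omitting $\down$ from the definitions above. Induced sub-pomsets of interval pomsets are interval, so a structural induction gives
\begin{equation}\label{e:sp}
  \Lang(E)=\Sp(E)\down.
\end{equation}
We often write $E$ for $\Lang(E)$.

\section{Higher-dimensional automata}\label{s:hda}

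\subsection*{Regular languages}

An \emph{HDA} $X$ has a finite set of \emph{cells}, each with a finite, totally ordered, $\Sigma$-labelled set $\ev(x)$ of active events. For disjoint $A,B\subseteq\ev(x)$ it has a \emph{face} $\delta_{A,B}(x)$ with active events $\ev(x)\setminus(A\cup B)$. Faces satisfy $\delta_{\emptyset,\emptyset}(x)=x$ and $\delta_{A,B}\delta_{C,D}(x)=\delta_{A\cup C,B\cup D}(x)$. The \emph{dimension} of $x$ is $|\ev(x)|$, and that of $X$ is the largest dimension of a cell. Some cells of dimension $0$ are \emph{start cells} and some are \emph{accept cells}.

A \emph{path} is a sequence of steps. A step either moves from $\delta_{A,\emptyset}(x)$ to $x$ and starts the events in $A$, or moves from $x$ to $\delta_{\emptyset,B}(x)$ and terminates those in $B$. A path from a start cell to an accept cell defines an interval pomset, in which $e<e'$ if $e$ terminates before $e'$ starts. We write $\Lang(X)$ for the set of these pomsets and call such sets \emph{regular}. The width of $\Lang(X)$ is at most the dimension of $X$.

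In \cite{FJSZ24} a path defines an \emph{ipomset}. This is its pomset together with interfaces, which are empty for our paths, and an \emph{event order} on overlapping events, inherited from the cells. We use three results about the set $\widehat{\Lang}(X)$ of ipomsets of accepting paths.

\begin{thm}[{\cite[Theorem 6.1, Propositions 8.2 and 8.3]{FJSZ24}}]\label{t:cited}
Allow start and accept cells of any dimension.
\begin{enumerate}
\item The sets $\widehat{\Lang}(X)$ are those generated from $\emptyset$, $\{\eps\}$ and the one-event ipomsets by union, gluing composition, parallel composition and Kleene plus, each followed by closure under subsumption.
\item If $P\in\widehat{\Lang}(X)$, there is a map of HDAs $\square^P\to X$. The cells of $\square^P$ are the ways of marking each event of $P$ as not started, active or terminated, such that all predecessors of a started event are terminated.
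\item $\widehat{\Lang}(X)$ is closed under subsumption of interval ipomsets.
\end{enumerate}
\end{thm}

The proof of (1) is constructive. If an interval pomset is subsumed by the pomset underlying an ipomset, it inherits an event order from that ipomset. So (3) implies that regular sets are languages in our sense.

\subsection*{Codes}

Let $\Gamma_n=\{a_j^+,a_j^-\mid a\in\Sigma,\ 1\le j\le n\}$. The index $j$ is the \emph{slot} of a letter. A word $w$ over $\Gamma_n$ is a \emph{code} if, for each $j$, its letters of slot $j$ form a sequence of pairs $a_j^+a_j^-$. Each such pair starts and terminates an event labelled $a$, and its two positions are the endpoints of an interval. This defines an interval pomset $\pom(w)$. Conversely, take a representation with distinct endpoints of a pomset of width at most $n$. Giving each starting event a free slot produces a code over $\Gamma_n$ that lists the endpoints in order.

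Let $\code_n(L)$ be the set of codes $w$ over $\Gamma_n$ with $\pom(w)\in L$. The next proposition is a variant of the description of HDAs by step sequences in \cite{FJSZ24,ABCFZ,ABFZ}.

\begin{prop}\label{p:codes}
For a language $L$, the following are effectively equivalent.
\begin{enumerate}
\item $L$ is regular.
\item $L$ has finite width and $\code_n(L)$ is a regular set of words for every $n$.
\item $L=\pom(C)\down$ for a regular set $C$ of codes over some $\Gamma_n$.
\end{enumerate}
A regular language of width at most $k$ is recognised by an HDA of dimension at most $k$.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Let $L=\Lang(X)$. Define a word automaton whose states are cells $x$ together with an injection $\ev(x)\to\{1,\dots,n\}$. The letter $a_j^+$ performs a step of $X$ that starts one event labelled $a$ and assigns it the free slot $j$. The letter $a_j^-$ performs the step that terminates the event in slot $j$, provided that its label is $a$. Start and accept cells give the initial and final states.

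A word $w$ accepted by this automaton is a code, and it yields an accepting path with pomset $\pom(w)$. Conversely, let $\pom(w)$ underlie $P\in\widehat{\Lang}(X)$. The prefixes of $w$ determine cells of $\square^P$ that form an accepting path. Its image under the map in Theorem~\ref{t:cited}(2) is an accepting run on $w$.

(2)$\Rightarrow$(3). Take $C=\code_n(L)$, where $n$ is the width of $L$.

(3)$\Rightarrow$(1). Take an automaton for $C$ in which every state lies on an accepting run. Each state determines the occupied slots and their labels, since these can be read off any word leading from it to a final state. Label each transition with the discrete ipomset that starts or terminates the relevant event while the other active events remain in both interfaces. Order the events by their slots. This ipomset is a parallel composition of one-event ipomsets, and gluing the labels along a run on $w$ gives $\pom(w)$ with an event order.

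By the classical Kleene theorem, the non-empty accepting runs are described by an expression in union, concatenation and plus. Substitute the labels for the transitions, and add $\{\eps\}$ if $\eps\in C$. By Theorem~\ref{t:cited}(1), the resulting set of ipomsets is $\widehat{\Lang}(X)$ for some $X$. Its underlying pomsets form $\pom(C)\down$. All its interfaces are empty, so start and accept cells of positive dimension can be unmarked.

Finally, cells whose dimension exceeds the width of $L$ lie on no accepting path and can be deleted.
\end{proof}

In particular, equality of regular languages is decidable, as was shown for ipomsets in \cite{ABFZ}.

\section{Kleene theorem}\label{s:kleene}

Fix a letter $z\in\Sigma$. For $N\ge1$, the \emph{clock} $\Clk_N$ is the series-rational language $(z^{[N]})^+$.

\begin{thm}[Kleene theorem without interfaces]\label{t:main}
For a language $L$, the following are effectively equivalent.
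\begin{enumerate}
\item $L$ is regular.
\item $L$ is residuated.
\item $L=\Clk_N\wand K$ for some $N\ge1$ and some series-rational language $K$.
\end{enumerate}
\end{thm}

Clearly (3) implies (2). The other two implications are the following propositions.

\begin{prop}\label{p:res2reg}
Every residuated language is effectively regular.
\end{prop}

We prove this in Section~\ref{s:res2reg} by operations on codes.

\begin{prop}\label{p:reg2res}
For every HDA $X$ there are $N\ge1$ and an expression $K$, without residuals and of star height at most two, such that $\Lang(X)=\Clk_N\wand K$. For a fixed alphabet and dimension, the expression $\Clk_N\wand K$ can be computed from $X$ in polynomial time.
\end{prop}

We construct $K$ in Section~\ref{s:threads} and verify it in Section~\ref{s:reg2res}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:res2reg} and~\ref{p:reg2res}.
\end{proof}

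It follows that equivalence of residuated expressions is decidable, and that nested residuals can always be merged into one. The last residual cannot be traded for the other natural operations on languages. These are intersection and the \emph{serial residuals}
\[
  M\backslash K=\{P\text{ interval}\mid M\,\{P\}\down\subseteq K\},\qquad
  K/M=\{P\text{ interval}\mid \{P\}\down\, M\subseteq K\}.
\]

\begin{prop}\label{p:needed}
For the zigzag $Z$ of Example~\ref{ex:zigzag}, the regular language $\{Z\}\down$ cannot be generated from series-rational languages by arbitrary unions and intersections, serial and parallel composition, ${}^+$ and serial residuals.
\end{prop}

The proof is in Section~\ref{s:needed}. Our second theorem concerns the elimination of residuals for a given automaton.

\begin{thm}\label{t:decide}
Whether the language of an HDA is series-rational is decidable for HDAs of dimension at most two. It is undecidable for HDAs of dimension at most three, already over a fixed alphabet.
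\end{thm}

Call a language \emph{series-parallel generated} if it is $S\down$ for some set $S$ of series-parallel pomsets. By \eqref{e:sp}, series-rational languages have this property. We prove two stronger statements in Sections~\ref{s:two} and~\ref{s:three}.

\begin{prop}\label{p:two}
From an HDA $X$ of dimension at most two one can compute an expression $E$ without residuals such that $\Lang(X)=\Lang(E)$ whenever $\Lang(X)$ is series-parallel generated.
\end{prop}

\begin{prop}\label{p:three}
Over some fixed alphabet, no algorithm on HDAs of dimension at most three accepts all those with a series-rational language and rejects all those whose language is not series-parallel generated.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:decide}]
In dimension at most two, compute $E$ by Proposition~\ref{p:two} and test whether $\Lang(X)=\Lang(E)$, using Propositions~\ref{p:res2reg} and~\ref{p:codes}. The second claim follows from Proposition~\ref{p:three}.
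\end{proof}

\begin{cor}
Consider series-rational languages given by HDAs of dimension at most three, or by expressions with one residual. No computable function of the size of such a description bounds the size of the smallest equivalent expression without residuals.
\end{cor}

\begin{proof}
With such a bound one could test finitely many expressions for equivalence with a given HDA, after applying Proposition~\ref{p:reg2res} in the second case. This contradicts Theorem~\ref{t:decide}.
\end{proof}

\section{Residuated languages are regular}\label{s:res2reg}

The only difficulty is that an execution of $P\parallel Q$ may order the events of $P$ more than $P$ does. The following lemma undoes this.

\begin{lem}\label{l:stretch}
Let $R$ be an interval pomset, $Y$ a set of its events, and $w$ a code with $R|_Y\subsu\pom(w)$. There is an interval pomset $R'$ on the same events such that $R\subsu R'$, the two agree outside $Y$, and $R'$ has a representation with distinct endpoints in which those of $Y$ appear in the order $w$.
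\end{lem}

\begin{proof}
Represent $R$ by intervals $[l(x),r(x)]$ with distinct positive endpoints, and identify $Y$ with the events of $w$ along the subsumption. For each position $i$ of $w$, let $\theta_i$ be the maximum of $0$ and the numbers $r(x)$ for events $x$ that $w$ terminates at positions up to $i$. The $\theta_i$ are non-decreasing. If position $i$ terminates $y$, then $\theta_i\ge r(y)$. If it starts $y$, then all these events $x$ precede $y$ in $\pom(w)$ and thus in $R$, so $\theta_i<l(y)$.

Move the endpoint described by position $i$ to $\theta_i+i\eta$. For small $\eta>0$, all endpoints are distinct, those of $Y$ appear in the order $w$, and each new interval contains the old one. Enlarging intervals can only remove precedences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:res2reg}]
We use Proposition~\ref{p:codes} throughout. The generators are regular. Let $K$ and $M$ be regular, of widths at most $k$ and $l$. Union, serial composition and ${}^+$ correspond to the same operations on sets of codes. Let $C$ be $\code_l(M)$ with all slots increased by $k$. Then $K\parallel M$ is the image under $\pom$ of the shuffle of $\code_k(K)$ and $C$, which is a regular set of codes.

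Suppose now that $M\neq\emptyset$. If $P\in M\wand K$ and $Q\in M$, then $PQ\in K$. So $M\wand K$ has width at most $k$. Let $H$ be the regular set of those codes over $\Gamma_{k+l}$ that are not in $\code_{k+l}(K)$ and whose letters in the last $l$ slots form a word of $C$. Let $h$ erase the letters in these slots. We claim that, for every code $w$ over $\Gamma_k$,
\[
  w\in h(H)\iff \pom(w)\notin M\wand K.
\]
If $w=h(w')$ with $w'\in H$, then $\pom(w')\notin K$ is subsumed by $\pom(w)\parallel Q$ for some $Q\in M$. Conversely, let $R\notin K$ be an interval pomset with $R\subsu\pom(w)\parallel Q$ and $Q\in M$. Apply Lemma~\ref{l:stretch} to the events of $w$. Then $R'\notin K$, since $K$ is down-closed, and the remaining events of $R'$ induce a member of $M$. Assigning the last $l$ slots to them gives a word of $H$ that $h$ maps to $w$.

Hence $\code_k(M\wand K)$ is regular, and so is $M\wand K$. All steps are effective.
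\end{proof}

\section{Threads and clocks}\label{s:threads}

In this section and the next, $X$ is an HDA of dimension at most $k$, where $k\ge1$. We put $L=\Lang(X)$, $n=2k$ and $r=n+2$. Let $\mathcal A$ be the automaton for $\code_n(L)$ from the proof of Proposition~\ref{p:codes}. We may assume that it has at least one state.

\subsection*{Schedules and runs}

A \emph{schedule} of length $m\ge1$ is a finite $\Sigma$-labelled set of events, each with a \emph{span} $[s(e),f(e)]$ of integers, where $1\le s(e)<f(e)\le m$. Its pomset is ordered by
\[
  e<e'\iff f(e)\le s(e').
\]
This is an interval pomset, represented by the intervals $[s(e),f(e)-1]$.

A \emph{round} is a possibly empty word over $\Gamma_n$ that consists of terminating letters followed by starting letters and uses each slot at most once. Let $D$ be the finite non-empty set of triples $(q,\rho,q')$ in which $\rho$ is a round that labels a path from $q$ to $q'$ in $\mathcal A$. Let $D_{\mathrm{in}}$ contain the triples that leave an initial state and $D_{\mathrm{fin}}$ those that enter a final state. Let $G\subseteq D^2$ contain the words $dd'$ in which $d'$ leaves the state that $d$ enters.

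A \emph{run} is a non-empty word $d_1\cdots d_m$ with $d_1\in D_{\mathrm{in}}$, $d_m\in D_{\mathrm{fin}}$ and all $d_td_{t+1}\in G$. Its rounds concatenate to a word of $\code_n(L)$. Recording the rounds in which each event starts and terminates gives the \emph{schedule of the run}. Events in the same slot have disjoint spans.

\begin{lem}\label{l:schedule}
A schedule of length $m$ is the schedule of a run of length $m$ if and only if its pomset belongs to $L$.
\end{lem}

\begin{proof}
Terminations precede starts within a round, so the pomset of the schedule of a run is the pomset of its code. It therefore belongs to $L$.

Conversely, suppose that the pomset of a schedule belongs to $L$. For each $t$, the events with $s(e)\le t<f(e)$ form an antichain, and so do those with $f(e)=t$. Hence $t$ lies in at most $2k=n$ spans. Treating the events in order of $s(e)$, we can assign slots so that spans in the same slot are disjoint. Let the $t$-th round terminate the events with $f(e)=t$ and start those with $s(e)=t$. The concatenated rounds form a word of $\code_n(L)$, and an accepting path of $\mathcal A$ on this word gives the run.
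\end{proof}

\subsection*{Strands}

A \emph{strand} is a pomset that consists of non-empty antichains $\Lambda_1<\dots<\Lambda_l$, its \emph{layers}, and of further events, its \emph{passengers}. Each passenger has a span $[s,f]$ with $1\le s\le f\le l$. It follows the layers before $\Lambda_s$, precedes those after $\Lambda_f$, and overlaps the others. The spans of different passengers are disjoint, and passengers are ordered as their spans are. Thus an antichain in a strand meets at most one layer and contains at most one passenger.

For $j\le n$, let $S_{j,a}\subseteq D$ contain the triples whose round contains $a_j^+$. Let $F_j$ contain those whose round terminates an event in slot $j$, and $I_j$ those whose round does not use slot $j$. Over the alphabet $D\sqcup\Sigma$ we define $r$ expressions:
\begin{align*}
  W_j&=\Big(I_j\cup\bigcup_{a\in\Sigma}\big(a\parallel S_{j,a}\,I_j^*\,F_j\big)\Big)^*\qquad(1\le j\le n),\\
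  W_{n+1}&=G^*(\eps\cup D_{\mathrm{fin}}),\\
  W_{n+2}&=D_{\mathrm{in}}\,G^*(\eps\cup D_{\mathrm{fin}}).
\end{align*}
Each member of $\Sp(W_j)$ is a strand whose layers are single letters of $D$ and whose passengers are labelled in $\Sigma$. We call the word formed by its layers its \emph{spine}.

\begin{lem}\label{l:spine}
A word over $D$ is the spine of a member of $\Sp(W_j)$ for every $j\le r$ if and only if it is a run. In that case, for $j\le n$, the passengers of this member have exactly the labels and spans of the events of the run in slot $j$.
\end{lem}

\begin{proof}
A word of even length $m$ lies in both $W_{n+1}$ and $W_{n+2}$ if and only if $m\ge2$ and it lies in $G^{m/2}$ and in $D_{\mathrm{in}}G^{m/2-1}D_{\mathrm{fin}}$. For odd $m$, it must lie in $G^{(m-1)/2}D_{\mathrm{fin}}$ and in $D_{\mathrm{in}}G^{(m-1)/2}$. In both cases this says that it is a run.

The letters of slot $j$ in a run alternate between starts and terminations. So the run factors uniquely into letters of $I_j$ and words of the sets $S_{j,a}I_j^*F_j$. The latter factors are the spans of its events in slot $j$.
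\end{proof}

\subsection*{Shares}

Identify $D$ with $\{0,\dots,\beta-1\}$ and put $H=\beta^{r-1}$. Define
\[
  h_j(d)=d\,\beta^{j-1}\quad(j<r),\qquad h_r(d)=-d\,(1+\beta+\dots+\beta^{r-2}).
\]
Then $|h_j(d)|<H$. By uniqueness of expansions in base $\beta$, the sum $\sum_jh_j(d_j)$ vanishes if and only if $d_1=\dots=d_r$; this is trivial for $\beta=1$. The \emph{shares} and the size of a tick are
\[
  \sigma_j(d)=3r^2H+r\,h_j(d),\qquad N=3r^3H.
\]
All of these are positive multiples of $r$, and
\begin{gather}
  \sigma_j(d)<3r^2H+rH,\label{e:bound}\\
  \sigma_1(d_1)+\dots+\sigma_r(d_r)=N\iff d_1=\dots=d_r.\label{e:agree}
\end{gather}

The \emph{thread} $T_j$ is the expression over $\Sigma$ obtained from $W_j$ by replacing each $d\in D$ by $z^{[\sigma_j(d)]}$. Members of $\Sp(T_j)$ are again strands. We regard each as coming with a member of $\Sp(W_j)$ from which it arises, and hence with a spine. Finally, put
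\begin{gather*}
  \Short=(z^{[N]})^*\,\big(\Sigma\parallel z^{[N]}\big)\,(z^{[N]})^*\ \parallel\ \underbrace{\Sigma^*\parallel\dots\parallel\Sigma^*}_{k},\\
  K=(T_1\parallel\dots\parallel T_r)\cup\Short.
\end{gather*}

\section{Regular languages are residuals}\label{s:reg2res}

We show that $L=\Clk_N\wand K$, one inclusion at a time.

\subsection*{Arbitrary clocks}

\begin{lem}\label{l:complete}
$L\parallel\Clk_N\subseteq K$.
\end{lem}

\begin{proof}
Let $R\subsu P\parallel(z^{[N]})^m$ be interval, with $P\in L$ and $m\ge1$. Write $\Theta_1,\dots,\Theta_m$ for the \emph{ticks}, that is, the sets of events of $R$ that come from the $m$ copies of $z^{[N]}$. Fix a representation of $R$. There are $-\infty=\tau_0<\tau_1<\dots<\tau_m=\infty$, none of them an endpoint, such that the intervals of $\Theta_t$ lie in $(\tau_{t-1},\tau_t)$. For an event $e$ of $P$, let $s(e)$ and $f(e)$ be the indices $t$ for which $(\tau_{t-1},\tau_t)$ contains its left and its right endpoint. In $R$ we then have
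\begin{equation}\label{e:window}
  \Theta_t<e\ \text{ if }t<s(e),\qquad e<\Theta_t\ \text{ if }f(e)<t,\qquad e<e'\ \text{ if }f(e)<s(e').
\end{equation}

Suppose that $s(e)=f(e)$ for some $e$. By \eqref{e:window}, the ticks together with $e$ induce a member of the first parallel factor of $\Short$. The other events of $P$ are covered by $k$ chains, by Dilworth's theorem. Hence $R\in\Short$.

Otherwise the spans $[s(e),f(e)]$ form a schedule of length $m$. If $e<e'$ in $P$, then $e<e'$ in $R$, and so $f(e)\le s(e')$. The pomset of the schedule is therefore subsumed by $P$ and belongs to $L$. By Lemma~\ref{l:schedule} it is the schedule of a run $d_1\cdots d_m$.

By \eqref{e:agree}, we can split each $\Theta_t$ into $r$ parts of sizes $\sigma_1(d_t),\dots,\sigma_r(d_t)$. Give thread $j$ the $j$-th part of each tick and, if $j\le n$, the events of $P$ in slot $j$. By Lemma~\ref{l:spine} these events form a strand in $\Sp(T_j)$, and by \eqref{e:window} all precedences of this strand hold in $R$. Thus $R\in T_1\parallel\dots\parallel T_r$.
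\end{proof}

\subsection*{A fast clock}

Let $P$ be any interval pomset. Represent it by intervals $[s(e),f(e)]$ whose endpoints are pairwise distinct integers in $[1,m]$, for some $m\ge1$. In particular $s(e)<f(e)$. For each integer $t\in[1,m]$, add a tick $\Theta_t$ of $N$ events labelled $z$, each occupying the single point $t$. Let $R$ be the resulting interval pomset. Then $R\subsu P\parallel(z^{[N]})^m$.

\begin{lem}[Lock step]\label{l:lock}
Let $Y$ be a set of events of $R$, identified with a strand all of whose precedences hold in $R$. Suppose that, for some $\mu\ge1$, every layer has fewer than $2\mu$ events and $Y$ contains more than $\mu$ events of every tick. Then
\begin{enumerate}
\item the strand has exactly $m$ layers, and $\Lambda_t\subseteq\Theta_t$ for all $t$;
\item the interval of each passenger is contained in its span.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Y\cap\Theta_t$ is an antichain in $R$ and hence in the strand. So at least $\mu$ of its events lie in one layer $\Lambda_{g(t)}$. The map $g$ is injective because layers have fewer than $2\mu$ events. It is increasing because no event of a later tick precedes an event of an earlier one.

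If an event $x$ lies in a layer other than $\Lambda_{g(t)}$, then it is comparable with an event of $\Theta_t$, so its interval does not contain $t$. But every interval has its endpoints in $\{1,\dots,m\}$. It follows that $g$ is surjective, so $g(t)=t$, and that each event of $\Lambda_t$ occupies only the point $t$. Such an event belongs to $\Theta_t$. This proves (1). A passenger is comparable with the layers outside its span, which gives (2).
\end{proof}

\begin{lem}\label{l:sound}
If $R\in K$, then $P\in L$.
\end{lem}

\begin{proof}
Suppose first that $R\in\Short$. Then $R$ splits into $k$ chains and a strand that has layers of size $N$ and one passenger, with a span $[t,t]$. The strand contains at least $N-k$ events of each tick. Since $N>2k+2$, Lemma~\ref{l:lock} applies with $\mu=N-k-1$. It shows that the layers are exactly the ticks and that the passenger occupies only the point $t$. The passenger is then a further event of $\Theta_t$, which is impossible.

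So $R$ splits into $r$ strands, the $j$-th of which is in $\Sp(T_j)$. By \eqref{e:bound}, each strand contains at most $3r^2H+rH$ events of any tick, including a possible passenger. Each strand therefore contains at least
\[
  N-(r-1)(3r^2H+rH)=2r^2H+rH
\]
events of every tick. Its layers have fewer than $4r^2H$ events, so Lemma~\ref{l:lock} applies with $\mu=2r^2H$. Thus the $j$-th strand has a spine $d^j_1\cdots d^j_m$ of length $m$, and its $t$-th layer lies in $\Theta_t$.

Let $\nu_t$ be the number of events of $\Theta_t$ that are passengers. Counting the events of $\Theta_t$ gives
\[
  N=\sigma_1(d^1_t)+\dots+\sigma_r(d^r_t)+\nu_t.
\]
Hence $r$ divides $\nu_t$. Only the first $n$ strands have passengers, so $\nu_t\le n<r$, and thus $\nu_t=0$. By \eqref{e:agree}, all strands have the same spine. By Lemma~\ref{l:spine}, this spine is a run, and the passengers with their spans form its schedule. Its pomset $P'$ belongs to $L$ by Lemma~\ref{l:schedule}.

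The passengers are exactly the events of $P$: no event of a tick is a passenger, and no event of $P$ lies in a layer. Write $[s'(e),f'(e)]$ for the span of $e$. If $e<e'$ in $P'$, then Lemma~\ref{l:lock}(2) gives
\[
  f(e)\le f'(e)\le s'(e')\le s(e').
\]
The endpoints of $P$ are distinct, so $e<e'$ in $P$. Therefore $P\subsu P'$ and $P\in L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg2res}]
Lemma~\ref{l:complete} gives $L\subseteq\Clk_N\wand K$. If $P\in\Clk_N\wand K$, then the pomset $R$ constructed above belongs to $K$, so $P\in L$ by Lemma~\ref{l:sound}.

Iterations are nested at most twice in $K$. For fixed $\Sigma$ and $k$, the number of states of $\mathcal A$ is linear in the number of cells of $X$, and there are boundedly many rounds. So $\beta$ is at most quadratic in the number of cells, and $N=3r^3\beta^{2k+1}$ is polynomial. Hence $\Clk_N$ and $K$ can be written down in polynomial time.
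\end{proof}

This completes the proof of the Kleene theorem.

\section{The parallel residual is needed}\label{s:needed}

\begin{proof}[Proof of Proposition~\ref{p:needed}]
The language $\{Z\}\down$ is regular by Proposition~\ref{p:codes}(3). Let $Z'=(z\parallel zzz)\,z$. One event of $Z'$ overlaps three others, so $Z'\not\subsu Z$. Call a language $L$ \emph{elastic} if $PZQ\in L$ implies $PZ'Q\in L$, for all interval pomsets $P$ and $Q$. Then $\{Z\}\down$ is not elastic.

The generators are elastic. Unions, intersections and serial residuals clearly preserve elasticity. So do serial composition and ${}^+$, because $Z$ is connected and thus lies within one factor of any serial decomposition of $PZQ$.

Let $L$ and $M$ be elastic, and split $PZQ$ into a member of $L$ and a member of $M$. If $Z$ lies within one part, we can replace it there by $Z'$. Otherwise the two parts share its events in the ratio $4:1$ or $3:2$, in either order. By down-closure, each share can be replaced by a chain of the same size. But $Z'$ can be split into two chains in either ratio. In all cases $PZ'Q\in L\parallel M$. So every language generated as in the statement is elastic.
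\end{proof}

\section{Dimension two}\label{s:two}

For a word $x=x_1\cdots x_l$, write $\langle x\rangle_j$ for the code $(x_1)_j^+(x_1)_j^-\cdots(x_l)_j^+(x_l)_j^-$. For non-empty words $u=u'a$ and $v=bv'$, where $a,b\in\Sigma$, the \emph{hook} of $(u,v)$ is the pomset of the code
\begin{equation}\label{e:hook}
  b_2^+\ \langle u'\rangle_1\ a_1^+\ b_2^-\ \langle v'\rangle_2\ a_1^-.
\end{equation}
It is subsumed by $u\parallel v$. It is connected, because the first event of $v$ overlaps all of $u$ and the last event of $u$ overlaps all of $v$.

\begin{lem}\label{l:retime}
Let $L=S\down$ have width at most two, where $S$ is a set of series-parallel pomsets.
\begin{enumerate}
\item Every $Q\in S$ is a serial composition of letters and of pomsets $u\parallel v$, with $u$ and $v$ non-empty words.
\item If $C$ is the hook of $(u,v)$ and $PCP'\in L$, then $PC'P'\in L$ for every interval pomset $C'\subsu u\parallel v$.
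\end{enumerate}
\end{lem}

\begin{proof}
For (1), take an antichain of $Q$. Put the events below one of its members in a linear order before it, and the remaining events in a linear order after it, respecting the order of $Q$. The result belongs to $L$. So $Q$ has width at most two, and the claim follows.

For (2), let $PCP'\subsu Q\in S$. The restriction of $Q$ to the events of $C$ is connected, series-parallel and of width at most two. It is therefore a parallel composition of two chains. These are also chains in $C$. As the overlap graph of $C$ is connected, it has only one bipartition, so the restriction is $u\parallel v$. Hence all precedences of $Q$ hold in $PC'P'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Let $L=\Lang(X)$ and take an automaton for $\code_2(L)$. For states $q$ and $q'$, consider the pairs $(u,v)$ for which \eqref{e:hook} labels a path from $q$ to $q'$. They form a finite union of products of regular sets of words, indexed by $a$, $b$ and the state reached after the displayed letter $a_1^+$. So there is an expression $E_{qq'}$ without residuals such that $\Sp(E_{qq'})$ consists of the corresponding pomsets $u\parallel v$ and of the letters $a$ for which $\langle a\rangle_1$ leads from $q$ to $q'$.

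Apply the classical Kleene theorem to the automaton with edge labels $E_{qq'}$. This gives an expression $E$ without residuals. The set $\Sp(E)$ consists of those serial compositions of letters and pomsets $u\parallel v$ that become members of $L$ when each $u\parallel v$ is replaced by the hook of $(u,v)$.

Suppose that $L=S\down$ for a set $S$ of series-parallel pomsets. Then $S\subseteq\Sp(E)$ by Lemma~\ref{l:retime}(1), so $L\subseteq\Lang(E)$. Applying Lemma~\ref{l:retime}(2) to one hook at a time gives $\Lang(E)\subseteq L$.
\end{proof}

\section{Dimension three}\label{s:three}

In dimension three, one thread can borrow an event from another and so test their relative timing. We use this to compare two words in two different ways. A language built from both comparisons will be series-rational if their outcomes can be separated by bounded prefixes, and not series-parallel generated if they can succeed together.

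\subsection*{Computations}

Fix a deterministic Turing machine whose sets of accepted and rejected inputs are recursively inseparable. Assume that it has a single accepting configuration $c_{\mathrm{acc}}$, which has no successor. Configurations are written as words, and $A$ is their alphabet together with a separator $\#$. For an input with initial configuration $c_0$, consider the relation
\[
  \{(c_0\#c_1'\#\cdots c_n'\#,\ \ c_1\#\cdots c_n\#c_{\mathrm{acc}}\#)\mid n\ge0,\ c_i\vdash c_i'\text{ for }1\le i\le n\}.
\]
It is rational, because the successor relation $\vdash$ is. Let $B_i=A\times\{i\}$ for $i=1,2$, and $B=B_1\cup B_2$. Let $\pi_i:B^*\to A^*$ send $(a,i)$ to $a$ and erase the other letters. By Nivat's theorem \cite{Berstel}, we can compute a regular set $C\subseteq B^*$ such that the relation is $\{(\pi_1v,\pi_2v)\mid v\in C\}$. We write $\pref_\ell(u)$ for the prefix of length $\min(\ell,|u|)$ of $u$.

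\begin{lem}\label{l:machine}
If the input is accepted, then $\pi_1v=\pi_2v$ for some $v\in C$. If it is rejected, there is an $\ell$ such that $\pref_\ell(\pi_1v)\neq\pref_\ell(\pi_2v)$ for all $v\in C$.
\end{lem}

\begin{proof}
An accepting computation gives a pair of equal words. Suppose instead that the computation $e_0,\dots,e_T$ rejects, and let $\ell=|e_0\#\cdots e_T\#|$. Compare the two words of a pair block by block. As long as the earlier blocks agree, determinism forces the blocks of the first word to be $e_0,e_1,\dots$ in turn. The blocks cannot all agree, since $c_{\mathrm{acc}}$ is not reached. So the words differ within their first $\ell$ letters.
\end{proof}

\subsection*{Ladders and errors}

Let $\Sigma=A\sqcup B\sqcup\{p,p',q,q',\lm,\rmk\}$, and put $A'=A\cup\{\lm\}$ and $B'=B\cup\{\rmk\}$. A \emph{ladder} on $(u,v)\in A^*\times C$ is an interval pomset subsumed by
\[
  p\,p'\,\lm\,u\ \parallel\ q\,q'\,v\,\rmk.
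\]
Its \emph{left} and \emph{right} chains use disjoint alphabets. We name an event by its label when that label occurs only once, and write $v_1$ for the first event of $v$. The \emph{body} of a ladder is obtained by deleting $p,p',q,q'$. Its \emph{$i$-marks} are the events labelled in $B_i'=B_i\cup\{\rmk\}$. An \emph{$i$-error} is one of the following situations in the body:
\begin{itemize}
\item[(E1)] an event labelled in $A$ overlaps at most one $i$-mark;
\item[(E2)] an event labelled in $B_i$ overlaps at most one left event;
\item[(E3)] an event labelled $a\in A$ overlaps exactly two $i$-marks, the first of which is not labelled $(a,i)$.
\end{itemize}

\begin{lem}\label{l:noerror}
If a ladder on $(u,v)$ has no $i$-error, then $u=\pi_iv$.
\end{lem}

\begin{proof}
Let $l_0<\dots<l_s$ be the left events of the body, with $l_0=\lm$. Let $f_1<\dots<f_{m+1}$ be its $i$-marks, with $f_{m+1}=\rmk$. We have $m\ge1$, because $\pi_iv$ is non-empty. Consider the overlap graph on these events.

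By \eqref{e:22}, no two edges cross: if $l_t<l_{t'}$ and $f_j<f_{j'}$, then $l_tf_{j'}$ and $l_{t'}f_j$ are not both edges. So the edges can be listed with both indices non-decreasing. Each edge then has an end that no earlier edge has, and the graph is a forest. Without (E1) and (E2), only $\lm$ and $\rmk$ can have degree less than two. The component of $f_1$ has at least two leaves, so it contains both of them and is a path, and there is no other component.

The neighbour of $l_0$ must be $f_1$, since otherwise its edge would cross an edge at $f_1$. Deleting $l_0$ and repeating this argument shows that the path is $l_0,f_1,l_1,f_2,\dots,l_m,f_{m+1}$. Thus $s=m$. Without (E3), the label of $l_t$ is the image under $\pi_i$ of the label of $f_t$, for $1\le t\le m$.
\end{proof}

Errors can be expressed by moving one event into the opposite thread. With $O=B_{3-i}$, the \emph{$i$-tests} are the following pairs $(U,V)$ of expressions:
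\[
\begin{array}{llll}
  \text{(E1)} & U=A'^*, & V=B'^*\big(a\parallel O^*(\eps\cup B_i')\,O^*\big)B'^*, & a\in A;\\[3pt]
  \text{(E2)} & U=A'^*\big(b\parallel(\eps\cup A')\big)A'^*, & V=B'^*, & b\in B_i;\\[3pt]
  \text{(E3)} & U=A'^*, & V=B'^*\big(a\parallel O^*b\,O^*B_i'\,O^*\big)B'^*, & a\in A,\ b\in B_i,\ \pi_ib\neq a.
\end{array}
\]
The events of one chain that overlap a given event of the other form a factor, possibly empty. The given event follows everything before this factor and precedes everything after it. Consequently,
\begin{equation}\label{e:test}
  \text{a ladder has an $i$-error}\iff\text{its body is in $U\parallel V$ for some $i$-test $(U,V)$.}
\end{equation}

\subsection*{The language of an input}

A ladder is \emph{aligned} if it satisfies none of $p'<q'$, $q'<\lm$ and $\lm<v_1$. A ladder is not aligned precisely if it belongs to
\[
  J_0=\big(\lm A^*\parallel(pp'\parallel q)\,q'B'^*\big)\ \cup\ \big((pp'\parallel qq')\,\lm A^*\parallel B'^*\big)\ \cup\ \big(A^*\parallel(pp'\lm\parallel qq')\,B'^*\big),
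\]
whose three terms express these three precedences. In an aligned ladder, \eqref{e:22} gives $q<\lm$, $p'<v_1$, and $q'<e$ for every event $e$ of $u$. So $p$, $p'$ and $q$ precede the whole body, and $q'$ precedes all of it except $\lm$.

For $i=1,2$, let $J_i$ be the union over all $i$-tests $(U,V)$ of the following terms:
\[
\begin{array}{c|cc}
   & \text{tests (E1) and (E3)} & \text{tests (E2)}\\[2pt]\hline
  J_1 & p'\,U\parallel(p\parallel q)\,q'\,V & (p'\parallel q)\,U\parallel p\,q'\,V\rule{0pt}{13pt}\\[3pt]
  J_2 & q\,p'\,U\parallel(p\parallel q')\,V & (p\parallel q)\,p'\,U\parallel q'\,V
\end{array}
\]

\begin{lem}\label{l:modes}
An aligned ladder belongs to $J_1$ if and only if it satisfies $p<q'$ and has a $1$-error. It belongs to $J_2$ if and only if it satisfies $q<p'$ and has a $2$-error.
\end{lem}

\begin{proof}
Each term of $J_1$ imposes $p<q'$, and each term of $J_2$ imposes $q<p'$. Each term also requires that the body be in $U\parallel V$. Its remaining precedences hold in every aligned ladder, because $q'$ is always placed in front of $V$, and $V$ never contains $\lm$. Now use \eqref{e:test}.
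\end{proof}

Let $J=J_0\cup J_1\cup J_2$. Every term of $J$ is a parallel composition of an expression of width one and an expression of width two. Let $F$ be the set of all ladders with $p<q'$. It is a regular language by Proposition~\ref{p:codes}(3): put the two chains in slots $1$ and $2$, and require that $p$ terminates before $q'$ starts. Hence
\[
  L=F\cup J
\]
is a regular language of width at most three. By Propositions~\ref{p:codes} and~\ref{p:res2reg}, we can compute from the input an HDA of dimension at most three that recognises it.

\begin{lem}\label{l:reject}
If the input is rejected, then $L$ is series-rational.
\end{lem}

\begin{proof}
Take $\ell$ from Lemma~\ref{l:machine}. Let $F'$ be the set of all ladders on pairs $(u,v)$ with $\pref_\ell(u)=\pref_\ell(\pi_1v)$. Distinguishing the finitely many values of this prefix writes $F'$ as a finite union of parallel compositions of two regular sets of words. So $F'$ is series-rational. We show that $L=F'\cup J$.

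Take a ladder in $F$. If $u=\pi_1v$, it belongs to $F'$. Otherwise it has a $1$-error by Lemma~\ref{l:noerror}, and it belongs to $J_0$ or $J_1$.

Conversely, take a ladder in $F'$. Then $u\neq\pi_2v$, so it has a $2$-error. By \eqref{e:22}, it satisfies $p<q'$ or $q<p'$. In the first case it belongs to $F$, and in the second to $J_0$ or $J_2$.
\end{proof}

\begin{lem}\label{l:accept}
If the input is accepted, then $L$ is not series-parallel generated.
\end{lem}

\begin{proof}
Take $v\in C$ with $\pi_1v=\pi_2v=u$. A \emph{gap} is a pair of consecutive events in one of the two chains. Any interleaving of the left gaps with the right gaps defines a ladder on $(u,v)$. Both chains begin together and end together, and each is active throughout, except for short, pairwise disjoint pauses at its gaps, taken in the given order. Every pause of one chain lies inside an event of the other, so the ladder is connected. Closing one pause gives an interval pomset that lacks only the precedence of that gap.

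Define two such ladders $P_1$ and $P_2$. Their first four gaps are
\begin{align*}
  P_1&:\quad(p,p'),\ (q,q'),\ (p',\lm),\ (q',v_1),\\
  P_2&:\quad(q,q'),\ (p,p'),\ (p',\lm),\ (q',v_1).
\end{align*}
After these, $P_i$ has the $t$-th gap of $\lm u$ inside its $t$-th $i$-mark. Both ladders are aligned, and $P_i$ has no $i$-error. Of the precedences $p<q'$ and $q<p'$, only the first holds in $P_1$ and only the second in $P_2$. Lemma~\ref{l:modes} therefore gives
\[
  P_1\in F\setminus J,\qquad P_2\notin L.
\]

Suppose that $L=S\down$ for a set $S$ of series-parallel pomsets, and let $P_1\subsu Q\in S$. Assume that the two events of some gap overlap in $Q$. Closing that pause gives an interval pomset $P'$ with $P_1\subsu P'\subsu Q$, so $P'\in L$. It is not a ladder, hence $P'\in J$. But then $P_1\in J$, a contradiction.

So the left and right chains are also chains in $Q$. Since $P_1$ is connected, $Q$ is a parallel composition of two non-empty pomsets, and each chain lies within one of them. Thus $Q=pp'\lm u\parallel qq'v\rmk$. It follows that $P_2\subsu Q$ and $P_2\in L$, which is again a contradiction.
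\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
The alphabet $\Sigma$ does not depend on the input. By Lemmas~\ref{l:reject} and~\ref{l:accept}, such an algorithm would separate the rejected inputs of the machine from the accepted ones.
\end{proof}

\section{Conclusion}

The regular languages of interval pomsets form the algebra generated by single letters under the operations of concurrent Kleene algebra and the parallel residual. The gap between HDAs and fork-join programs is therefore exactly one residuation by a clock. From dimension three on, no algorithm can tell whether a given automaton needs it.

The closest earlier result is the Kleene theorem of \cite{FJSZ24}, which we use to pass from codes to HDAs. It has since been extended to partial HDAs \cite{BDFZ}, again with interfaces. Kleene theorems for series-parallel languages take the opposite route and use automata with a fork-join structure \cite{LW,KBLSZ}. Down-closed sets of pomsets go back to Grabowski and Gischer \cite{Grabowski,Gischer}, and they provide the free concurrent Kleene algebra \cite{KBSZ}. Expressions for Petri nets, such as those of \cite{GR}, add synchronisation and renaming. Theorem~\ref{t:main} needs neither. It does depend on observing interval pomsets, since every execution must then place the events of a component relative to the ticks.

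The parallel residual is familiar as the magic wand of separation logic, where its expressive power over heaps was studied in \cite{BDL}. It also appears as the rely quotient in Hayes's algebra of rely-guarantee reasoning \cite{Hayes}. The idea of making independent threads agree by having them share out a repeated pattern comes from the simulation of intersection by interleaving, due to Mayer and Stockmeyer \cite{MS}. Our threads also have to carry events with duration, cope with every timing of the clock, and work without distinguished letters.

Rationality is known to be undecidable for general pomset automata \cite{KBLSZ}, which have the power of context-free grammars. Theorem~\ref{t:decide} concerns finite-state systems, whose equivalence is decidable. Its negative half combines the usual encoding of computations by pairs of words with separation by finite unions of products, a problem studied for automatic relations in \cite{BFM}.

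We do not know whether star height one suffices in Proposition~\ref{p:reg2res}, or whether the translation can be made polynomial in the dimension. It also remains open whether some extension of the signature gives a theorem without interfaces that retains the event order.

\end{document}
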